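\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}
\usepackage[margin=1.4in]{geometry}

\newcommand{\pow}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\EPA}{\mathrm{EPA}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\rg}{rg}

\swapnumbers
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{fact}[tm]{Fact}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}

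\begin{document}
\title{The extent of the Extender Power Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Extender Power Axiom ($\EPA$) is the analogue for extenders of the Ultrapower Axiom ($\UA$). We prove in $\ZFC$ that (i) if $\delta$ is Woodin and some $\kappa<\delta$ is $\delta$-strong, then $\EPA$ is false. So $\EPA$ fails in known canonical inner models, and does not follow from $\UA$. We also prove that (ii) if there is no inner model with a Woodin cardinal, $V=K$, and every set has a sharp, then $\EPA$ is true. The axiom was previously known to hold at the level of one strong cardinal, and to fail given a $\kappa$-compact cardinal $\kappa$.

Toward (i) we construct, with no iterability assumption, an extender ultrapower of $V$ whose own derived normal measure does not belong to it, but is set generic over it.
\end{abstract}

\tableofcontents

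\section{Introduction}

\subsection{Background and goals}

Any two sufficiently iterable mice can be lined up by iterating them. Goldberg's \emph{Ultrapower Axiom} \cite{UA} isolates a consequence of this which makes sense in an arbitrary model of $\ZFC$: any two ultrapowers of $V$ by countably complete ultrafilters have a common internal ultrapower, with commuting maps. The axiom holds in the known canonical inner models, and it decides much of the structure of measurable, strongly compact and supercompact cardinals.

Strong and Woodin cardinals are defined by extenders, and about these $\UA$ says much less. It is natural to try the same axiom with extenders in place of ultrafilters.

\begin{dfn}
Let $j_0:V\to M_0$ and $j_1:V\to M_1$ be extender ultrapower maps. A \emph{comparison} of $(j_0,j_1)$ is a pair of maps $k_0:M_0\to N$ and $k_1:M_1\to N$ such that each $k_e$ is the ultrapower map of an extender of $M_e$, and
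\[ k_0\circ j_0=k_1\circ j_1.\]
The \emph{Extender Power Axiom} ($\EPA$) asserts that every such pair $(j_0,j_1)$ has a comparison. Long extenders are allowed throughout.
\end{dfn}

For this axiom see Goldberg \cite{gen} and Kaplan \cite[\S2]{kaplan}. It implies $\UA$. The best previous bounds on its extent of which we are aware are these:
\begin{enumerate}[label=--]
\item $\EPA$ holds in the minimal canonical inner model with a strong cardinal; see \cite{kaplan}.
\item $\EPA$ fails if there is a \emph{$\kappa$-compact} cardinal $\kappa$, meaning that every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. This is due to Goldberg (\cite[Theorem 2.3]{gen}, as stated in \cite[\S2]{kaplan}).
\end{enumerate}
The bounds are far apart. If $\kappa$ is $\kappa$-compact then $\square_\kappa$ fails \cite{hayut}. In short extender models this requires a subcompact cardinal \cite{square}, which is beyond the superstrong level. So the second result leaves open whether $\EPA$ is compatible with superstrong cardinals, and whether it holds, as $\UA$ does, throughout the mice which are known to exist.

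We answer both questions negatively. We also extend the first result to the region below one Woodin cardinal.

\subsection{Results}

Say that $\kappa$ is \emph{strong past a Woodin cardinal} if there are a Woodin cardinal $\delta>\kappa$ and an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\delta$ and $V_\delta\sub M$.

\begin{tm}[Failure of $\EPA$]\label{thm:fail}
Suppose that $\kappa$ is strong past a Woodin cardinal. Then $\EPA$ fails. In fact, there are $(2^\kappa)^+$ short extenders with critical point $\kappa$, each of length less than $(2^\kappa)^+$, such that no two of their ultrapower maps have a comparison. One of them is a normal measure $U$, and each of them has $U$ as its derived normal measure.
\end{tm}

The hypothesis holds below any Woodin limit of Woodin cardinals. The theorem assumes nothing about fine structure, iterability or cardinal arithmetic. It does not formally include Goldberg's theorem, whose hypothesis does not mention Woodin cardinals.

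The extenders come from the following substitute for a genericity iteration.

\begin{tm}[Genericity]\label{thm:generic}
Let $j:V\to M$ witness that $\kappa$ is strong past a Woodin cardinal, let $U$ be its derived normal measure, and let $M_U=\mathrm{Ult}(V,U)$. Let $B\sub V_{\kappa+1}$. Then there is a short extender ultrapower map $i:V\to P$, with critical point $\kappa$ and derived normal measure $U$, such that:
\begin{enumerate}
\item $|i(\kappa)|\leq 2^\kappa$;
\item $V_{\kappa+2}\cap P=V_{\kappa+2}\cap M_U$, and so $U\notin P$;
\item there is $G\in V$ which is set generic over $P$, with $B\in P[G]$.
\end{enumerate}
\end{tm}

In the other direction we have:

\begin{tm}[$\EPA$ below a Woodin cardinal]\label{thm:hold}
Suppose that $V$ is a $1$-small premouse with no Woodin cardinal, that its proper initial segments are fully iterable in all set generic extensions, and that every set has a sharp. Then $\EPA$ holds.
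\end{tm}

By \cite[Theorem 1.1]{K}, the hypotheses are satisfied if there is no inner model with a Woodin cardinal, $V=K$, and every set has a sharp. In particular, $\EPA$ is compatible with a proper class of strong cardinals (Corollary \ref{cor:M1}).

Several older ideas are used. Building elementary submodels which catch their own dense sets goes back to Foreman, Magidor and Shelah \cite{FMS}. We use Woodin's form of this for the stationary tower \cite[\S2.5]{larson}. Extenders which are strong past a Woodin cardinal also underlie the Neeman--Steel counterexamples to the branch hypotheses \cite{NS}, which refine examples of Woodin. The proof of Theorem \ref{thm:hold} uses the direct limit systems of Steel and Woodin \cite[\S8]{outline}, together with a theorem of Hjorth \cite{hjorth} on thin equivalence relations. Direct limits of ultrapowers are used in a related way in \cite{UA}.

\subsection{Notation and terminology}\label{sec:notation}

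We work in $\ZFC$. Inner models are transitive and satisfy $\ZFC$. For ordinals, $\langle\alpha,\beta\rangle$ is the G\"odel pair. We write $H_\eta$ for the collection of sets of hereditary cardinality less than $\eta$.

Let $k:M\to N$ be an elementary embedding of inner models and let $\xi$ be an infinite cardinal of $M$. We say that $k$ \emph{has space $\xi$} if
\[ N=\{k(f)(u)\mid f\in M,\ f:\xi\to M,\ u<k(\xi)\}.\]
It then also has every larger space. We call $k$ \emph{internal} if it has some space $\xi$ with $k\rest\pow(\xi)^M\in M$. The internal embeddings are exactly the ultrapower maps of the extenders of $M$, and are definable over $M$. An \emph{extender embedding} is an internal embedding with domain $V$. We use the following elementary facts.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} If $k:M\to N$ has space $\xi$, then $k$ and $N$ are determined by $M$ and $k\rest\pow(\xi)^M$.
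\item\label{E2} If $j:V\to M$ has space $\xi$ and $k:M\to N$ has space $j(\xi)$, then $k\circ j$ has space $\xi$.
\item\label{E3} If $k:M\to N$ is internal with space $\xi$ then, working in $M$, the map $k$ is continuous at ordinals of cofinality greater than $\xi$, and $|k(\alpha)|\leq|k(\xi)|\cdot|\alpha|^\xi$ for all $\alpha$.
\item\label{E4} If $Q$ is transitive and $\pi:H_{\xi^+}\to Q$ is elementary, then some extender embedding with space $\xi$ agrees with $\pi$ on $\pow(\xi)$.
\end{enumerate}
For wellfoundedness in \ref{E4}, suppose that functions $f_n:\xi\to\OR$ represent a descending sequence. After collapsing the union of their ranges they lie in $H_{\xi^+}$, and then $\pi$ gives a descending sequence in $Q$.

An extender embedding $j$ is \emph{$\kappa$-short} if it has critical point $\kappa$ and space $\kappa$. For such $j$, put
\[ E_j=j\rest\pow(\kappa),\qquad U_j=\{A\sub\kappa\mid\kappa\in j(A)\}.\]
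Premice are used only in \S\S\ref{sec:hold}--\ref{sec:conclusion}, where we follow \cite{outline}.

\section{Proof outline}

Let $j_0:V\to M_0$ and $j_1:V\to M_1$ be $\kappa$-short, and let $\lambda$ be a large strong limit cardinal of cofinality $\kappa$. We look at the ordinal $(2^\lambda)^+$ as computed in each model.

Suppose that the embeddings have the same derived normal measure, and that it belongs to neither model. Then the two maps of a comparison must agree at $\kappa$, and this forces the two computations to agree. On the other hand, suppose that $E_{j_0}$ is generic over $M_1$. Then $M_1$ can bound $j_0(\lambda)$, and its computation is strictly larger. These arguments are in \S\ref{sec:obstruction}.

So we need to make a set generic over an ultrapower while keeping $U$ out of it. A genericity iteration of $M_U$ would do this, but would require an iteration strategy. In \S\ref{sec:generic} we instead view $M_U$ as an elementary submodel of the ultrapower $M$ witnessing strongness. Below the Woodin cardinal, this submodel has only $2^\kappa$ elements. We enlarge it, without changing its intersection with $V_{\kappa+2}$, until it determines a generic filter for its own stationary tower. The set $B$ is coded into that filter.

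For Theorem \ref{thm:hold}, we first compare initial segments of $M_0$ and $M_1$ as mice. The resulting trees need not belong to $M_0$ or $M_1$. We therefore pass to the direct limit of all countable non-dropping iterates in a collapse extension of $V$. This limit is the same for both sides, and we show that each $M_e$ can compute it, together with its own map into it.

\section{An obstruction to comparison}\label{sec:obstruction}

Fix $\kappa$-short embeddings $j_0:V\to M_0$ and $j_1:V\to M_1$. Given a cardinal $\zeta=\beth_\zeta$ above $j_0(\kappa)$ and $j_1(\kappa)$, define
\[ f(\alpha)=\beth_{\zeta+\alpha}\ \ (\alpha<\kappa),\qquad
\lambda=\beth_{\zeta+\kappa},\qquad
\theta_e=\big((2^\lambda)^+\big)^{M_e}.\]
In this section, $\zeta$ ranges over such cardinals.

\begin{lem}\label{lem:rep}
For $e<2$ we have $j_e``\lambda\sub\lambda$, $j_e(f)(\kappa)=\lambda$, and $\theta_e<j_e(\lambda)$.
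\end{lem}
\begin{proof}
By \ref{E3}, $j_e(f(\alpha))<(2^{f(\alpha)})^+<\lambda$ for $\alpha<\kappa$. This gives the first assertion. As $f$ is continuous, $j_e(f)(\kappa)=\sup_{\alpha<\kappa}j_e(f(\alpha))=\lambda$. Hence $\theta_e=j_e(f^*)(\kappa)$, where $f^*:\kappa\to\lambda$ is given by $f^*(\alpha)=(2^{f(\alpha)})^+$. So $\theta_e<j_e(\lambda)$.
\end{proof}

\begin{lem}\label{lem:equal}
Suppose that $U=U_{j_0}=U_{j_1}$ belongs to neither $M_0$ nor $M_1$, and that $(j_0,j_1)$ has a comparison. Then $\theta_0=\theta_1$ for all sufficiently large $\zeta$.
\end{lem}
\begin{proof}
Let $k_e:M_e\to N$ be the comparison maps and let $i=k_0\circ j_0=k_1\circ j_1$.

We first show that $k_0(\kappa)=k_1(\kappa)$. Otherwise, by symmetry, we may assume that $\nu=k_0(\kappa)<k_1(\kappa)$. For $A\sub\kappa$ we have $A=j_1(A)\cap\kappa$, and so $k_1(A)=i(A)\cap k_1(\kappa)$. Thus
\[ A\in U\iff\kappa\in j_0(A)\iff\nu\in i(A)\iff\nu\in k_1(A).\]
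Since $\pow(\kappa)\sub M_1$ and $k_1$ is definable over $M_1$, we get $U\in M_1$, a contradiction.

Let $k_e$ have space $\xi_e$, and take $\zeta$ above both ordinals $k_e(\xi_e)$. By Lemma \ref{lem:rep},
\[ k_0(\lambda)=i(f)(k_0(\kappa))=i(f)(k_1(\kappa))=k_1(\lambda).\]
So $k_0(\theta_0)=k_1(\theta_1)$ by elementarity.

Finally, $k_e(\theta_e)=\theta_e$. To see this, work in $M_e$. The cardinal $\theta_e$ is regular and greater than $\xi_e$, so $k_e$ is continuous there. And for $\alpha<\theta_e$, \ref{E3} gives $|k_e(\alpha)|\leq\zeta\cdot(2^\lambda)^\zeta=2^\lambda$.
\end{proof}

\begin{lem}\label{lem:less}
Suppose that $G\in V$ is set generic over $M_1$ and $E_{j_0}\in M_1[G]$. Then $\theta_0<\theta_1$ for all sufficiently large $\zeta$.
\end{lem}
\begin{proof}
Take $\zeta$ above the $M_1$-cardinality of the forcing, so that $\theta_1$ remains a cardinal in $M_1[G]$. By Lemma \ref{lem:rep}, it suffices to show that $j_0(\lambda)<\theta_1$.

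Let $S=j_0(\kappa)\times({}^\kappa\lambda)^{M_1}$. Define a relation on $S$ by
\begin{equation}\label{eq:order}
(u,h)\lhd(u',h')\iff
\langle u,u'\rangle\in E_{j_0}\big(\{\langle\alpha,\beta\rangle\mid h(\alpha)<h'(\beta)\}\big).
\end{equation}
This relation belongs to $M_1[G]$. It is wellfounded, since the right side of (\ref{eq:order}) says that $j_0(h)(u)<j_0(h')(u')$. As $M_1\models|S|\leq 2^\lambda$, the rank of $\lhd$ is less than $\theta_1$.

Now work in $V$. For each $\xi<j_0(\lambda)$, choose $u_\xi<j_0(\kappa)$ and $h_\xi:\kappa\to\lambda$ with $\xi=j_0(h_\xi)(u_\xi)$. The function $h_\xi$ need not belong to $M_1$. However,
\[ h^*_\xi=j_1\circ h_\xi=j_1(h_\xi)\rest\kappa\]
does, and it maps $\kappa$ into $\lambda$ by Lemma \ref{lem:rep}. Since $j_1$ preserves order, $h^*_\xi(\alpha)<h^*_{\xi'}(\beta)$ iff $h_\xi(\alpha)<h_{\xi'}(\beta)$. So by (\ref{eq:order}), the sequence $\langle(u_\xi,h^*_\xi)\rangle_{\xi<j_0(\lambda)}$ is $\lhd$-increasing. Hence $j_0(\lambda)$ is at most the rank of $\lhd$.
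\end{proof}

The last two lemmas give our criterion.

\begin{tm}\label{thm:obstruction}
Let $j_0:V\to M_0$ and $j_1:V\to M_1$ be $\kappa$-short, with a common derived normal measure which belongs to neither model. Suppose that $E_{j_0}\in M_1[G]$, where $G\in V$ is set generic over $M_1$. Then $(j_0,j_1)$ has no comparison.\qed
\end{tm}

\begin{rem}
Such a pair cannot be compared by amenable class embeddings either. For suppose that $k_e:M_e\to N$ are elementary, that $k_0\circ j_0=k_1\circ j_1$, and that $k_e\rest\pow(j_e(\kappa))^{M_e}\in M_e$. Let $k'_e$ be the internal embedding of $M_e$ determined by this restriction. By \ref{E2} and \ref{E1}, $(k'_0,k'_1)$ is a comparison.
\end{rem}

\section{Genericity without iterability}\label{sec:generic}

In this section we prove Theorems \ref{thm:generic} and \ref{thm:fail}. Fix $\kappa$, $j:V\to M$ and $U$ as in Theorem \ref{thm:generic}, and put $\rho=2^\kappa$.

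Let $\delta$ be the least Woodin cardinal above $\kappa$, so that $\delta<j(\kappa)$ and $V_\delta\sub M$. By passing to the derived extender of length $j(\kappa)$, we may assume that $j$ is $\kappa$-short. Since $V_\delta\sub M\sub V$, the ordinal $\delta$ is also the least Woodin cardinal of $M$ above $\kappa$.

\subsection{Semiproper sets}

A set $a\sub[I]^{\leq\rho}$ is \emph{stationary} if, for every $F:I^{<\omega}\to I$, some member of $a$ is closed under $F$. We use the following version of the stationary tower:
\[\PP=\{(\alpha,a)\mid\kappa<\alpha<\delta\text{ and }a\sub[V_\alpha]^{\leq\rho}\text{ is stationary}\}.\]
Here $(\beta,b)\leq(\alpha,a)$ iff $\alpha\leq\beta$ and $Z\cap V_\alpha\in a$ for all $Z\in b$. Note that $M$ computes $\rho$ and $\PP$ correctly.

\begin{dfn}
Let $Z,Z'$ be sets or classes. We say that $Z$ \emph{captures} $D\sub\PP$ if there is $(\alpha,a)\in D\cap Z$ with $Z\cap V_\alpha\in a$. We write $Z\sqsubseteq_\gamma Z'$ if $Z\sub Z'$ and $Z'\cap V_\alpha=Z\cap V_\alpha$ for all $\alpha\in Z\cap\gamma$.

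Let $\gamma\in(\kappa,\delta)$ be inaccessible and $D\sub\PP$. Let $b_\gamma(D)$ be the set of $Z\prec V_{\gamma+1}$ of size at most $\rho$ for which there is no $Z'\prec V_{\gamma+1}$ of size at most $\rho$ such that $Z\sqsubseteq_\gamma Z'$ and $Z'$ captures $D\cap V_\gamma$. We say that $D$ is \emph{semiproper at $\gamma$} if $b_\gamma(D)$ is not stationary.
\end{dfn}

For $D\in M$, semiproperness at $\gamma$ is absolute between $M$ and $V$. The next lemma and its proof are Woodin's (cf.~\cite[\S2.5]{larson}). We include the proof for our version of the tower.

\begin{lem}[Woodin]\label{lem:woodin}
Let $\Dd$ be a family of fewer than $\delta$ dense subsets of $\PP$. Then there are cofinally many inaccessible $\gamma<\delta$ at which every member of $\Dd$ is semiproper.
\end{lem}
\begin{proof}
Write $\Dd=\{D_\xi\mid\xi<\eta\}$ with $\eta<\delta$, and let $A=\{(\xi,p)\mid p\in D_\xi\}$. There are cofinally many $\gamma<\delta$ above $\kappa$ and $\eta$ which are ${<\delta}$-$A$-strong. Fix such a $\gamma$ and $D\in\Dd$, and suppose that $b=b_\gamma(D)$ is stationary.

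Choose $p=(\beta,d)\in D$ with $p\leq(\gamma+1,b)$. Choose $e:V\to N$ with critical point $\gamma$ such that $e(\gamma)>\beta+\omega$, $V_{\beta+\omega}\sub N$, and $e(D)\cap V_{\beta+\omega}=D\cap V_{\beta+\omega}$. Let $R=V_{e(\gamma)+1}^N$ and let $w\in N$ wellorder $R$. Since $d$ is stationary, for large $\Theta$ there is $Y\prec V_\Theta$ with
\[ p,\ \gamma,\ e\rest V_{\gamma+1},\ R,\ w\in Y\qquad\text{and}\qquad Y\cap V_\beta\in d.\]
Then $Z=Y\cap V_{\gamma+1}\in b$. As $|Z|\leq\rho<\gamma$, we have $e(Z)=e``Z\sub Y$.

Let $Z'$ be the Skolem hull in $(R,\in,w)$ of $e(Z)\cup(Y\cap V_\beta)\cup\{p\}$. Then $Z'\in N$, and $Z'$ has size at most $\rho$ in $N$. Also $Z'\sub Y$, and therefore $Z'\cap V_\beta=Y\cap V_\beta$. So $p$ witnesses that $Z'$ captures $e(D)\cap V^N_{e(\gamma)}$.

Moreover, $e(Z)\cap e(\gamma)=Z\cap\gamma$, and for $\alpha$ in this set,
\[ e(Z)\cap V_\alpha=Y\cap V_\alpha=Z'\cap V_\alpha.\]
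Thus $e(Z)\sqsubseteq_{e(\gamma)}Z'$ in $N$. So $e(Z)\notin e(b)$, contradicting $Z\in b$.
\end{proof}

\subsection{Hulls}

\begin{dfn}
For $S\sub V_\delta$, let
\[\Hull(S)=\{j(f)(\kappa,s)\mid f:\kappa\times V_\kappa\to V\text{ and }s\in S^{<\omega}\}.\]
A \emph{hull} is a class $X=\Hull(S)$ with $|S|\leq\rho$. Given such $X$ and $T\sub V_\delta$ with $|T|\leq\rho$, write $X[T]=\Hull(S\cup T)$. Let $X_0=\Hull(\emptyset)$.
\end{dfn}

Every hull $X$ is an elementary submodel of $M$ including $\rg(j)\cup\{\kappa\}$. So it contains $\delta$ and $\PP$. It includes $V_{\kappa+1}$, since $x=j(x)\cap V_\kappa$ for $x\sub V_\kappa$. The elements of $X\cap V^M_{j(\kappa)}$ are represented by functions into $V_\kappa$, so
\begin{equation}\label{eq:size}
|X\cap V^M_{j(\kappa)}|\leq\rho.
\end{equation}
The elements of $X[T]$ are the values $h(t)$ with $h\in X$ a function and $t\in T^{<\omega}$. The transitive collapse of $X_0$ is $M_U$.

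All chains of hulls below have length less than $\rho^+$, and we take unions at limits. Such unions are hulls. Formally, the recursions construct the sets $S$. The relation $\sqsubseteq_\gamma$ is transitive, and the union of a $\sqsubseteq_\gamma$-chain is a $\sqsubseteq_\gamma$-extension of each member.

The next lemma is the familiar end-extension at a measurable cardinal.

\begin{lem}\label{lem:measurable}
Let $X$ be a hull and let $\mu\in X\cap(\kappa,\delta)$ be measurable. Then there is $\xi<\mu$, above every element of $X\cap\mu$, such that $X\sqsubseteq_\mu X[\{\xi\}]$.
\end{lem}
\begin{proof}
Let $W\in X$ be a normal measure on $\mu$. By (\ref{eq:size}), and since $\rho<\mu$, we can choose $\xi\in\bigcap(W\cap X)$. Then $\xi$ is above every element of $X\cap\mu$, and a subset of $\mu$ lying in $X$ contains $\xi$ iff it belongs to $W$.

Suppose that $h\in X$ has domain $\mu$ and that $h(\xi)\in V_\alpha$, where $\alpha\in X\cap\mu$. Then $h$ maps a set in $W$ into $V_\alpha$. Since $|V_\alpha|<\mu$, it is constant on a set in $W$. We can find this set and the constant value in $X$. So $h(\xi)\in X$.
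\end{proof}

\begin{lem}\label{lem:level}
Let $X$ be a hull and let $\gamma\in X\cap(\kappa,\delta)$ be inaccessible. Then there is $T\sub V_\gamma$ with $|T|\leq\rho$ such that, letting $Y=X[T]$:
\begin{enumerate}
\item $X\sqsubseteq_\gamma Y$;
\item $Y$ captures $D\cap V_\gamma$ whenever $D\in Y$ and $D\sub\PP$ is semiproper at $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
First consider a single $D\in X$ which is semiproper at $\gamma$. Some function in $X$ witnesses that $b_\gamma(D)$ is not stationary. The set $Z=X\cap V_{\gamma+1}$ is closed under that function, is elementary in $V_{\gamma+1}$, and has size at most $\rho$. So there is $Z'\prec V_{\gamma+1}$ of size at most $\rho$ which captures $D\cap V_\gamma$, with $Z\sqsubseteq_\gamma Z'$.

Let $X'=X[Z'\cap V_\gamma]$. We claim that $X'\cap V_\gamma=Z'\cap V_\gamma$. Let $y=h(t)\in V_\gamma$, where $h\in X$ and $t\in(Z'\cap V_\gamma)^{<\omega}$. Then $t\in Z'$, and
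\[ h\cap(V_\gamma\times V_\gamma)\in X\cap V_{\gamma+1}\sub Z'.\]
So $y\in Z'$. The reverse inclusion is immediate. It follows that $X\sqsubseteq_\gamma X'$ and that $X'$ captures $D\cap V_\gamma$. Any further $\sqsubseteq_\gamma$-extension of $X'$ still captures $D\cap V_\gamma$, by the same condition.

By (\ref{eq:size}), at most $\rho$ subsets of $\PP$ belong to $X$. So a $\sqsubseteq_\gamma$-chain of length $\rho$ handles all those which are semiproper at $\gamma$. Repeat this $\omega$ times, to handle the sets added along the way, and let $Y$ be the union.
\end{proof}

\subsection{The main argument}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We enlarge $X_0$ in two stages.

The first stage codes $B$. Fix an injection $x\mapsto\mu_x$ in $X_0$ from $V_{\kappa+1}$ to the measurable cardinals in $(\kappa,\delta)$. Each $\mu_x$ belongs to $X_0$, and so does $\mu^*=\sup_x\mu_x<\delta$. Starting from $X_0$, go through the cardinals $\mu_x$ in increasing order. At $\mu_x$, apply Lemma \ref{lem:measurable} $\omega$ times if $x\in B$, and $\omega_1$ times if $x\notin B$. Let $X_1$ be the resulting hull.

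The second stage arranges genericity. Let $\Gamma$ be the set of inaccessible cardinals in $X_0\cap(\mu^*,\delta)$. This set is fixed in advance, and $|\Gamma|\leq\rho$. By recursion on $\gamma\in\Gamma$, let $Y_\gamma$ be given by Lemma \ref{lem:level}, applied at $\gamma$ to the hull $X_1\cup\bigcup_{\beta\in\Gamma\cap\gamma}Y_\beta$. Let
\[ X=\bigcup_{\gamma\in\Gamma}Y_\gamma.\]

If $\alpha\in X_0$, then steps taken at cardinals above $\alpha$ do not change the intersection of the hull with $V_\alpha$. Therefore:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $X\cap V_{\kappa+2}=X_0\cap V_{\kappa+2}$;
\item\label{b} for $x\in V_{\kappa+1}$, we have $x\in B$ iff $\cof(\sup(X\cap\mu_x))=\omega$;
\item\label{c} $X\cap V_\gamma=Y_\gamma\cap V_\gamma$ for $\gamma\in\Gamma$.
\end{enumerate}

\begin{clm}\label{clm:capture}
$X$ captures every dense subset of $\PP$ which belongs to $X$.
\end{clm}
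\begin{proof}
Let $D$ be such a set, with $D\in Y_\beta$. By construction, $Y_\beta=\Hull(S)$ for some $S\sub V_\beta$. So $D=h(s)$ for some $s\in V_\beta$ and some function $h\in X_0$ with domain $V_\beta$. Let
\[\Dd=\{h(z)\mid z\in V_\beta\text{ and }h(z)\text{ is a dense subset of }\PP\}.\]
Then $D\in\Dd\in X_0$ and $|\Dd|<\delta$. By Lemma \ref{lem:woodin}, there is an inaccessible $\gamma\in(\beta,\delta)$ at which all members of $\Dd$ are semiproper. This is also true in $M$, so we may take $\gamma\in X_0$. Then $\gamma\in\Gamma$ and $D\in Y_\gamma$, so $Y_\gamma$ captures $D\cap V_\gamma$. By \ref{c}, so does $X$.
\end{proof}

Let $G_X$ be the set of pairs $(\alpha,a)\in X$ such that $\kappa<\alpha<\delta$, $a\sub[V_\alpha]^{\leq\rho}$, and $X\cap V_\alpha\in a$.

\begin{clm}\label{clm:filter}
$G_X$ is a filter on $\PP\cap X$.
\end{clm}
\begin{proof}
Let $(\alpha,a)\in G_X$. If $a$ were not stationary, then a witnessing function would belong to $X$. But $X\cap V_\alpha$ is closed under any such function. So $G_X\sub\PP$.

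Upward closure in $\PP\cap X$ follows from the definition of the order. Given $(\alpha,a),(\beta,b)\in G_X$ with $\alpha\leq\beta$, the pair $(\beta,\{Z\in b\mid Z\cap V_\alpha\in a\})$ belongs to $G_X$ and extends both.
\end{proof}

Let $P$ be the transitive collapse of $X$, let $\pi:P\to M$ be the uncollapse map, and let $i=\pi^{-1}\circ j$. The map $\pi$ fixes every element of $V_{\kappa+1}$, including $\kappa$. So $i$ has critical point $\kappa$ and derived normal measure $U$. Each element of $P$ has the form $i(f)(\kappa,\bar s)$ with $\bar s\in V^P_{i(\kappa)}$. Using a bijection between $\kappa$ and $\kappa\times V_\kappa$, it follows that $i$ is $\kappa$-short. By (\ref{eq:size}), $|i(\kappa)|\leq\rho$.

Since $V_{\kappa+1}\sub X$, the collapse fixes every element of $X\cap V_{\kappa+2}$. The same holds for $X_0$. So \ref{a} gives $V_{\kappa+2}\cap P=V_{\kappa+2}\cap M_U$. As $U\notin M_U$, we have $U\notin P$.

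By the two claims, $G=\pi^{-1}``G_X$ is generic over $P$ for $\pi^{-1}(\PP)$. For $x\in V_{\kappa+1}$, put
\[ c(x)=\big(\mu_x,\ \{Z\in[V_{\mu_x}]^{\leq\rho}\mid\cof(\sup(Z\cap\mu_x))=\omega\}\big).\]
The function $c$ belongs to $X_0$, and by \ref{b}, $x\in B$ iff $c(x)\in G_X$. Hence
\[ B=\{x\in V_{\kappa+1}\mid\pi^{-1}(c)(x)\in G\}\in P[G].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
We choose $\kappa$-short embeddings $i_\beta:V\to P_\beta$ for $\beta<\rho^+$, such that $U_{i_\beta}=U\notin P_\beta$ and $|i_\beta(\kappa)|\leq\rho$. Let $i_0$ be the ultrapower map of $U$.

Let $\beta>0$. The sequence $\langle E_{i_\alpha}\rangle_{\alpha<\beta}$ belongs to $H_{\rho^+}$. So it is coded by a wellfounded extensional relation on a subset of $V_{\kappa+1}$, and hence by a set $B\sub V_{\kappa+1}$. Let $i_\beta$ be given by Theorem \ref{thm:generic} for this $B$. Then each $E_{i_\alpha}$ with $\alpha<\beta$ belongs to the resulting generic extension of $P_\beta$. By Theorem \ref{thm:obstruction}, $(i_\alpha,i_\beta)$ has no comparison.
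\end{proof}

\section{Comparison below a Woodin cardinal}\label{sec:hold}

\subsection{Preliminaries}

Recall that a premouse is \emph{$1$-small} if, for each extender on its sequence, its initial segment up to the critical point satisfies ``there is no Woodin cardinal''. \emph{Full iterability} refers to set length stacks of normal trees.

Call a premouse \emph{small} if it is passive and $1$-small, satisfies $\ZFC^-$ (with Collection), has a largest cardinal, and has no Woodin cardinal. Non-dropping iteration maps on small premice are fully elementary. We need four known facts. The first two are standard; see \cite[\S6]{cmip} and \cite[\S\S4, 6, 8]{outline}.

\begin{fact}\label{fact:iter}
Let $n$ be a small premouse.
\begin{enumerate}
\item If $n$ is fully iterable, then its strategy is unique. At a normal tree $\Tt$ of limit length, it chooses the unique cofinal branch $b$ whose Q-structure $Q(b,\Tt)$ exists and is a level of $L[M(\Tt)]$. So being according to the strategy is absolute. If $n$ is countable, the set of codes for countable stacks according to the strategy is $\Pi^1_1$ in a code for $n$.
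\item Suppose that $n$ belongs to an inner model $M$ and is fully iterable in all set generic extensions of $M$. Then $n$ is fully iterable in all set generic extensions of $V$.
\end{enumerate}
\end{fact}

For part 2, recall that for countable $n$, the success of the rule in part 1 on countable stacks is a $\Pi^1_2$ statement. By Shoenfield absoluteness it passes from $M[h]$ to $V[h]$, for $V$-generic $h\sub\Col(\omega,\mu)$ and arbitrarily large $\mu$. The chosen branches are unique, so homogeneity puts them in the extension containing the tree.

\begin{fact}[Comparison and Dodd--Jensen]\label{fact:limit}
Let $n$ be countable, small and fully iterable. Let $\Ff(n)$ be the set of last models of finite stacks of countable normal trees on $n$ which are according to its strategy and whose main branches do not drop. Then any two members of $\Ff(n)$ have a common iterate of this kind. The iteration map between two members is independent of the stack. The direct limit $Q(n)$ is wellfounded. We identify it with its transitive collapse, and write $\pi_s:s\to Q(n)$ for the limit maps.
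\end{fact}

\begin{fact}[Martin--Solovay \cite{MS}; see also \cite{FMW}]\label{fact:MS}
Suppose that every set has a sharp. Given an infinite cardinal $\eta$ and a $\Pi^1_2$ formula $\psi(x,y)$, there is a set-sized tree $T$ on $\omega\times\omega\times\OR$ such that $\Col(\omega,\eta)$ forces $p[T]=\{(x,y)\mid\psi(x,y)\}$.
\end{fact}

An equivalence relation on the reals is \emph{thin} if there is no perfect set of pairwise inequivalent reals.

\begin{fact}[Hjorth \cite{hjorth}; see also \cite{schlicht}]\label{fact:hjorth}
Suppose that every real has a sharp. Let $N$ be a $\Sigma^1_3$-correct inner model with $\omega_1^N=\omega_1$, and let $z\in N$ be a real. Then every class of every thin $\Pi^1_2(z)$ equivalence relation on the reals meets $N$.
\end{fact}

\subsection{Invariance of the direct limit}

\begin{lem}\label{lem:invariance}
Suppose that every set has a sharp. Let $j:V\to M$ be an extender embedding and let $\eta$ be an infinite cardinal with $j(\eta)=\eta$. Let $n\in M$ be a small premouse of height $\eta$ which is fully iterable in all set generic extensions of $M$. Let $g\sub\Col(\omega,\eta)$ be $V$-generic. Then $Q(n)$ and $\pi_n$, as computed in $V[g]$, belong to $M$.
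\end{lem}
\begin{proof}
By Fact \ref{fact:iter}, the direct limit is defined in both $M[g]$ and $V[g]$.

\setcounter{clm}{0}
\begin{clm}
$M[g]$ has the same $\omega_1$ as $V[g]$, and is $\Sigma^1_3$-correct in $V[g]$.
\end{clm}
\begin{proof}
We have $\eta^+\leq j(\eta^+)=(\eta^+)^M\leq\eta^+$, which gives the first assertion.

Let $z\in M[g]$ and suppose that $V[g]\models\exists y\,\psi(z,y)$, where $\psi$ is $\Pi^1_2$. Let $T\in V$ be given by Fact \ref{fact:MS}. The section $T_z$ is illfounded in $V[g]$. Since $j``T\sub j(T)$, so is $j(T)_z$. The latter tree belongs to $M[g]$, and so it is illfounded there. By elementarity and $j(\eta)=\eta$, the tree $j(T)$ projects in $M[g]$ to the set defined by $\psi$. So $M[g]\models\exists y\,\psi(z,y)$. Upward absoluteness follows from Shoenfield's theorem.
\end{proof}

Work in $V[g]$, where every real has a sharp. Fix a real $z\in M[g]$ coding $n$. Let $C$ be the set of reals coding a stack as in Fact \ref{fact:limit}, with last model $s$, together with an ordinal $\xi\in s$. For such a code $x$, put $\|x\|=\pi_s(\xi)$.

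The set $C$ is $\Pi^1_1(z)$. The relation ``$x,y\in C$ and $\|x\|<\|y\|$'' is $\Sigma^1_2(z)$, since it asserts the existence of a common iterate in which the images of the two ordinals are so ordered. So the following equivalence relation is $\Pi^1_2(z)$:
\[ x\sim y\iff(x,y\notin C)\ \text{ or }\ (x,y\in C\text{ and }\|x\|=\|y\|).\]

\begin{clm}
The relation $\sim$ is thin.
\end{clm}
\begin{proof}
Otherwise there is a continuous injection of $2^\omega$ into $C$ with pairwise inequivalent values. Pulling back the norm gives a wellorder of $2^\omega$ which is $\Sigma^1_2$ in a real. Since every real has a sharp, this wellorder has the Baire property. That is impossible, by the Kuratowski--Ulam theorem.
\end{proof}

Let $\bar Q$ and $\bar\pi_s$ be the direct limit and limit maps computed in $M[g]$. By Facts \ref{fact:iter} and \ref{fact:limit}, the system of $M[g]$ is a directed subsystem of the system of $V[g]$. So there is an elementary $\sigma:\bar Q\to Q(n)$ with $\sigma\circ\bar\pi_s=\pi_s$ for $s\in\Ff(n)^{M[g]}$.

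Every ordinal of $Q(n)$ is $\|x\|$ for some $x\in C$. By the claims and Fact \ref{fact:hjorth}, we may take $x\in M[g]$. So $\rg(\sigma)$ contains all ordinals of $Q(n)$. Since these structures are premice, $\bar Q=Q(n)$ and $\sigma$ is the identity.

Thus $Q(n)$ and $\pi_n$ are definable in $M[g]$ from $n$. A premouse is canonically coded by a set of ordinals, so the homogeneity of the collapse puts $Q(n)$, and then $\pi_n$, in $M$.
\end{proof}

\subsection{The main argument}

\begin{proof}[Proof of Theorem \ref{thm:hold}]
Let $j_e:V\to M_e$ be extender embeddings for $e<2$, both with space $\xi$. Choose a strong limit cardinal $\lambda$ of cofinality greater than $j_0(\xi)$ and $j_1(\xi)$, and let $\eta=\lambda^{++}$. By \ref{E3} and GCH, each $j_e$ fixes $\lambda$, $\lambda^+$ and $\eta$.

Let $m$ be the initial segment of the premouse $V$ of height $\eta$. It is small, and its universe is $H_\eta$. Let $m_e=j_e(m)$. This is a small premouse of height $\eta$, and by elementarity it is fully iterable in all set generic extensions of $M_e$. By Fact \ref{fact:iter}, we can coiterate $m_0$ with $m_1$ in $V$.

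\setcounter{clm}{0}
\begin{clm}
The coiteration has length less than $\eta$ and ends in a common model $r$ of height $\eta$. Neither main branch drops.
\end{clm}
\begin{proof}
This is the usual universality calculation. Consider a model at a stage below $\eta$. If the branch to it drops, then it has size less than $\eta$. Otherwise it has height exactly $\eta$. Here we use that $\eta$ is regular, and that in a non-dropping model the functions from a critical point to a fixed ordinal form a set of that model.

Suppose that stage $\eta$ is reached. The two models at that stage cannot both have height greater than $\eta$. For then both branches would map some ordinal to $\eta$, and the reflection argument of the comparison lemma would give compatible extenders on the two sides.

So one of the two models has height at most $\eta$. It is then the common part of the coiteration, which has height $\eta$ and no largest cardinal. Hence the branch to it drops, and the models on a tail of that branch have size less than $\eta$. The branch must then use $\eta$ extenders, whose critical points are cofinal in $\eta$. By Fodor's lemma, stationarily many of these critical points are images of one ordinal in one model. The image of that ordinal at stage $\eta$ is at least $\eta$, a contradiction.

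So the coiteration ends before $\eta$. One side does not drop and ends in an initial segment of the other last model. This segment has height $\eta$. So the other side does not drop either, and the last models are equal.
\end{proof}

Let $i_e:m_e\to r$ be the iteration maps, and let $a_e=i_e\circ(j_e\rest m)$.

\begin{clm}\label{clm:commute}
$a_0=a_1$.
\end{clm}
\begin{proof}
First note that
\begin{equation}\label{eq:generate}
r=\{a_e(f)(u)\mid f\in m,\ f:\lambda\to m,\ u<a_e(\lambda)\}.
\end{equation}
The corresponding statement holds for $j_e\rest m$, since $j_e$ has space $\lambda$ and $m$ is closed under $\lambda$-sequences. It persists along the main branch. Indeed, the critical point of each extender applied there is a limit cardinal of the current model, and so is at most the current image of $\lambda$. The generators of that extender lie below the image of its critical point.

Since $|\pow(\lambda)|<\eta$ and $r\sub H_\eta$, the extender $a_e\rest\pow(\lambda)$ belongs to $m$. By (\ref{eq:generate}), $a_e$ is its ultrapower map. We can now apply, inside $m$, the known argument for the uniqueness of definable embeddings (see \cite{unique}).

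Consider the extenders $F\in m$ with space $\lambda$ for which the ultrapower $r_F$ of $m$ is wellfounded. Let $a_F:m\to r_F$ be the ultrapower map, which is elementary. The cardinal $\lambda$ is definable over $m$, and $(\lambda^+)^\lambda=\lambda^+$. So the class of these $F$ is definable over $m$ without parameters, and the premouse $r_F$ and the map $a_F$ are uniformly definable over $m$ from $F$.

Suppose that there is $\alpha<\eta$ such that, for some such $F$ and $F'$, we have $r_F=r_{F'}$ but $a_F(\alpha)\neq a_{F'}(\alpha)$. The least such $\alpha$ is definable over $m$ without parameters. But then any two elementary embeddings of $m$ into the same premouse agree at $\alpha$, a contradiction.

So $a_0$ and $a_1$ agree on the ordinals. Every element of $m$ is definable over $m$ from an ordinal, so $a_0=a_1$.
\end{proof}

Let $g\sub\Col(\omega,\eta)$ be $V$-generic. In $V[g]$, the system $\Ff(r)$ is cofinal in both $\Ff(m_0)$ and $\Ff(m_1)$. So the three systems have the same direct limit $Q$, and $\pi_{m_e}=\pi_r\circ i_e$. By Claim \ref{clm:commute},
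\begin{equation}\label{eq:commute}
\pi_{m_0}\circ(j_0\rest m)=\pi_{m_1}\circ(j_1\rest m).
\end{equation}
By Lemma \ref{lem:invariance}, $Q$ and $\pi_{m_e}$ belong to $M_e$.

Apply \ref{E4} in $M_e$ to the restriction of $\pi_{m_e}$ to $(H_{\lambda^+})^{M_e}$. We get an internal $k_e:M_e\to N_e$, with space $\lambda=j_e(\lambda)$, which agrees with $\pi_{m_e}$ on $\pow(\lambda)^{M_e}$. By \ref{E2}, both maps $k_e\circ j_e$ have space $\lambda$. By (\ref{eq:commute}), they agree on $\pow(\lambda)$. So by \ref{E1}, $N_0=N_1$ and $k_0\circ j_0=k_1\circ j_1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{cor}
Under $\EPA$, there is no strong cardinal below a Woodin cardinal, and there is no Woodin limit of Woodin cardinals. In particular, there is no superstrong cardinal.
\end{cor}
\begin{proof}
The first assertion is immediate from Theorem \ref{thm:fail}. If $\delta$ is a Woodin limit of Woodin cardinals, then some $\kappa<\delta$ is ${<\delta}$-strong, and so is strong past a Woodin cardinal. Every superstrong cardinal is a Woodin limit of Woodin cardinals.
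\end{proof}

\begin{cor}
Relative to large cardinals, $\UA+\mathrm{GCH}$ does not imply $\EPA$.
\end{cor}
\begin{proof}
By \cite{neeman}, large cardinals give iterable premice which model $\ZFC$ and have a cardinal strong past a Woodin cardinal. These satisfy GCH, and they satisfy $\UA$ by Goldberg's comparison argument \cite[Chapter 2]{UA}. Apply Theorem \ref{thm:fail} inside such a model.
\end{proof}

In the rest of this section, $M_1$ denotes the canonical inner model with one Woodin cardinal.

\begin{cor}\label{cor:M1}
Suppose that $M_1^\#$ exists and is fully iterable, and let $\delta$ be the Woodin cardinal of $M_1$. Then $M_1|\delta\models\ZFC+\EPA$. So $\EPA$ is consistent with a proper class of strong cardinals, and with the scheme ``$\OR$ is Woodin''.
\end{cor}
\begin{proof}
The model $M_1|\delta$ is countable and $1$-small. It has no Woodin cardinal and has a proper class of measurable cardinals. Its segments of successor cardinal height are small, and the $\Pi^1_2$ statement mentioned after Fact \ref{fact:iter} is true of each of them. That statement passes down to the collapse extensions of $M_1|\delta$. As before, it follows that these segments are fully iterable in all set generic extensions of $M_1|\delta$. So Theorem \ref{thm:hold} applies there.
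\end{proof}

Our two main theorems do not meet, and the following remain open.

\begin{ques}
Is $\EPA$ consistent with a Woodin cardinal? Does it hold in $M_1$?
\end{ques}

The construction in \S\ref{sec:generic} needs a Woodin cardinal below $j(\kappa)$ in order to keep the hulls small. The argument in \S\ref{sec:hold} needs a Q-structure at every limit stage. Neither is available in $M_1$.

\begin{ques}
Can the assumption on sharps be removed from Theorem \ref{thm:hold}?
\end{ques}

\begin{ques}
Suppose that $\kappa$ is strong past a Woodin cardinal. Must there be two extender ultrapowers of $V$ with no common internal extender ultrapower, even when the maps are not required to commute?
\end{ques}

\end{document}
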